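\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\HIG}[1]{\operatorname{MinHIG}^{#1}}
\newcommand{\can}{{\rm can}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}

\begin{document}

\title{Non-liftable subvarieties and semipositivity in positive characteristic}
\author{Claude}
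\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a variety that lifts modulo $p^2$ we consider semistable logarithmic Higgs
bundles of rank at most $p$ with vanishing Chern classes, and we bound the
instability of their pull backs by arbitrary morphisms. The bound is attained in
every characteristic and every such rank. It vanishes in the cases covered by
Langer's theorems on boundary divisors and liftable curves, and it gives
semipositivity on all curves with an optimal error of order $1/p$. We also show
that Langer's theorem fails in every rank larger than $p$, and we prove bounds in
all ranks for bundles with a bounded Higgs--de Rham sequence.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a smooth
projective $k$-variety $X$ and a simple normal crossing divisor $D\subset X$.
Throughout the paper the pair $(X,D)$ comes with a lifting $(\tilde X,\tilde D)$
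to $W_2(k)$. Following \cite{La3}, we write $\HIG{0}(X,D)$ for the category of
slope semistable logarithmic Higgs bundles of rank at most $p$ whose rational
$l$-adic Chern classes vanish. If $(E,\theta)$ is such a bundle and $f:Z\to X$ is
a morphism, then $f^*E$ is a module over $\Sym^{\bullet}f^*T_X(\log D)$.

Langer proved that this module is semistable if $f$ is the embedding of a
component of $D$ (see \cite[Theorem 0.1]{La3}). He deduced the same for separable
maps from curves that lift to $W_2(k)$ compatibly with local Frobenius liftings
(see \cite[Theorem 0.2]{La3}). For morphisms of log pairs, Sheng \cite{Sh} showed
that any lifting suffices. Without a lifting, semistability can fail (see
\cite{SXZ} and \cite[Section 2.4]{La3}). We determine by how much.

The \emph{logarithmic normal sheaf} $N_f$ of $f$ is the image of
$$f^*T_X(\log D)\longrightarrow \big(f^*T_X/df(T_Z)\big)/\text{torsion}.$$
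Our main result puts no condition on $f$.

\begin{Theorem}\label{main}
Let $(E,\theta)$ be a rank $r$ object of $\HIG{0}(X,D)$. Let $f:Z\to X$ be a
morphism from a normal projective variety of dimension $n\ge1$ with an ample
divisor $H$, and let $A$ be a $\QQ$-Cartier divisor on $Z$ such that
$N_f\langle A\rangle$ is nef. Then every rank $s$ submodule $G$ of the
$\Sym^{\bullet}f^*T_X(\log D)$-module $f^*E$ satisfies
$$\deg_HG\le \frac{s(r-s)}{2p}\,\max(0,AH^{n-1}).$$
For all $p$ and all $0<s<r\le p$ there are examples in which both sides are equal
and positive.
\end{Theorem}

For a component of $D$ we have $N_f=0$, so we recover Langer's semistability
theorem. We also get semistability in cases where $f$ need not lift. These include
all separable dominant morphisms, all morphisms with nef $N_f$, and all smooth
divisors $Y$ transversal to $D$ with $\deg_H\cO_Y(Y)\ge0$.

The theorem is deduced from a finer statement about curves. The obstruction to
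lifting a map $\nu:C\to X$ from a smooth projective curve lies in $H^1(C,N_\nu)$.
We introduce a number $\delta(\nu)\ge0$ that measures how negative a subbundle of
$N_\nu$ has to be in order to carry this class (see Definition \ref{defect}). It
vanishes if $\nu$ lifts and also if $N_\nu$ is nef.

\begin{Theorem}\label{curves}
Let $(E,\theta)$ be a rank $r$ object of $\HIG{0}(X,D)$ and let $\nu:C\to X$ be any
morphism from a smooth projective curve. Then every rank $s$ submodule $G$ of the
$\Sym^{\bullet}\nu^*T_X(\log D)$-module $\nu^*E$ satisfies
$$\deg G\le \frac{s(r-s)}{2p}\,\delta(\nu).$$
In particular, this module is semistable if $\lfloor r^2/4\rfloor\,\delta(\nu)<2p$.
\end{Theorem}

For instance, a rank $2$ object on a surface stays semistable on every smooth
curve $Y$ transversal to $D$ with $Y^2>-2p$, and this can fail if $Y^2=-2p$. If $X$
is a curve of genus $g\ge1$, $D=0$, $\theta=0$ and $\nu$ is the Frobenius morphism,
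the theorem gives $\deg G\le s(r-s)(g-1)$. This special case is the bound by the
oper polygon due to Joshi and Pauly \cite[Theorem 5.3.1]{JP}.

By \cite[Corollary 0.3]{La3} the dual of a subbundle of $E$ killed by $\theta$ is
semipositive on strongly liftable curves. It need not be nef. Since Theorem
\ref{curves} allows all curves, it gives the twist needed for nefness.

\begin{Corollary}\label{nef}
Let $A$ be a nef $\QQ$-divisor on $X$ such that $T_X(\log D)\langle A\rangle$ is nef.
If $(E,\theta)$ is a rank $r$ object of $\HIG{0}(X,D)$ and $E'\subset E$ is a subbundle
killed by $\theta$, then $(E')^*\langle \frac{r-1}{2p}A\rangle$ is nef. The coefficient
is optimal for all $p$ and all $2\le r\le p$.
\end{Corollary}

It remains to ask about ranks larger than $p$. There semistability is not enough,
and we replace it by the existence of a bounded Higgs--de Rham sequence (see
Definition \ref{flow}). The bound then depends on the level of nilpotence and not
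on the rank.

\begin{Theorem}\label{large-rank}
\begin{enumerate}
\item For every $p$ and every $r>p$ there exist a liftable pair $(X,D)$ of dimension
$2$ and a semistable logarithmic Higgs bundle of rank $r$ with vanishing Chern
classes whose restriction to a component of $D$ is not a semistable module.
\item Let $\nu:C\to X$ be a morphism from a smooth projective curve and let
$c=\rk N_\nu$. Assume that $(E,\theta)$ starts a Higgs--de Rham sequence of level at
most $w\le p-1$ that is bounded along $\nu$. Then every non-zero submodule
$G\subset\nu^*E$ satisfies
$$\mu(G)-\mu(\nu^*E)\le \frac{c}{c+1}\cdot\frac{w}{p-1}\,\delta(\nu).$$
The coefficient is optimal for all $p$, $c$ and $w$.
\end{enumerate}
\end{Theorem}

The second part applies to Gauss--Manin systems of any rank.

\begin{Corollary}\label{hodge}
Let $h:Y\to X$ be a smooth projective morphism of relative dimension $d<p$ that
lifts to a smooth morphism to $\tilde X$. Let $n=\dim X$ and let $A$ be a nef
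$\QQ$-divisor such that $T_X\langle A\rangle$ is nef. Then for $0\le j\le d$ the twisted
bundle
$$R^jh_*\omega_{Y/X}\Big\langle \frac{n}{n+1}\cdot\frac{d-j}{p-1}\,A\Big\rangle$$
is nef.
\end{Corollary}

The closest earlier result is due to Sun \cite[Theorem 1.1]{Su}. For a complex
semistable family he showed that, modulo almost all primes, a fixed twist of the
Frobenius pull back of this sheaf is globally generated. We do not know whether
the coefficient in Corollary \ref{hodge} is optimal, since our examples for Theorem
\ref{large-rank} (2) do not come from families of varieties.

\medskip

The proofs start from the method of \cite{LSZ2} and \cite{La3}, in which a
destabilizing subsheaf is moved along a Higgs--de Rham sequence until it
contradicts boundedness. If $\nu$ does not lift, this breaks down after one step,
because the new subsheaf is invariant only in the directions tangent to $C$. We
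show that a polygon exceeding our bound has a vertex at which invariance in the
normal directions is automatic. From that vertex the process can be restarted.

Section 1 collects the results that we use. In Section 2 we define $\delta(\nu)$ and
move submodules through the inverse Cartier transform. Section 3 contains the
proofs of all the inequalities, and Section 4 contains the examples. In the appendix
we prove an estimate for slopes of tensor products.

\subsection*{Notation}

We write $\cT=T_X(\log D)$ for the dual of $\Omega_X(\log D)$, $F$ for the absolute
Frobenius morphism and $\nabla^{\can}$ for the canonical connection on a Frobenius pull
back. Curves are smooth, projective and connected. A subbundle has a locally free
quotient. A \emph{stratum} $S$ of $(X,D)$ is $X$ or an irreducible component of an
intersection of components of $D$. The remaining components cut out a simple normal
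crossing divisor $D^S$ on $S$, and $(\tilde X,\tilde D)$ induces a lifting
$(\tilde S,\tilde D^S)$.

For a vector bundle $\cA$, an \emph{$\cA$-module} is a coherent sheaf with an action of
$\Sym^{\bullet}\cA$. It has \emph{level $\le w$} if $\Sym^{w+1}\cA$ acts by zero. For a
subsheaf $G$ of a vector bundle $M$ on a polarized variety we set
$$e(G)=\deg G-\rk G\cdot\mu(M).$$

If $N$ is a coherent sheaf and $A$ is a $\QQ$-Cartier divisor, then $N\langle A\rangle$ is
\emph{nef} if $\deg L+\deg\nu^*A\ge0$ for every map $\nu$ from a curve and every
quotient line bundle $L$ of $\nu^*N$. For a bundle $N\neq0$ on a curve we set
$L_{\min}(N)=\lim_m p^{-m}\mu_{\min}(F^{m*}N)$. Then $N\langle A\rangle$ is nef if and only
if $L_{\min}(N)+\deg A\ge0$. Results of \cite{La3} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Liftings and the inverse Cartier transform}\label{cartier}

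Let $g:(Y,B)\to(Y',B')$ be a morphism of smooth log pairs, so that $g^{-1}(B')\subset B$
as sets, and fix liftings of both pairs to $W_2(k)$. A \emph{lifting} of $g$ is a
morphism $\tilde Y\to\tilde Y'$ that reduces to $g$ and pulls back each component of
$\tilde B'$ to an integral combination of components of $\tilde B$. We also allow $g$ to
be the composition of $F$ with a $k$-morphism. In that case liftings have to be
compatible with the Frobenius automorphism of $W_2(k)$.

Liftings exist on affine open subsets and they form a torsor under
$g^*T_{Y'}(\log B')$. The difference $[\psi-\phi]$ of two liftings is determined by
$$\psi^*a-\phi^*a=p\,\langle[\psi-\phi],g^*da\rangle$$
for local functions $a$. If $\chi$ lifts another morphism $\bar\chi$, this formula gives
\begin{equation}\label{chain}
[\psi\chi-\phi\chi]=\bar\chi^*[\psi-\phi],\qquad
[\chi\psi-\chi\phi]=d\bar\chi\,([\psi-\phi]),
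\end{equation}
whenever the compositions are defined. If $g$ factors through $F$, then $d\phi$ is
divisible by $p$ and we get $\zeta_\phi=d\phi/p:T_Y(\log B)\to g^*T_{Y'}(\log B')$. The
sections $g^*da$ are then horizontal, so differentiating the same formula gives
\begin{equation}\label{homotopy}
\nabla^{\can}_\partial[\psi-\phi]=\zeta_\psi(\partial)-\zeta_\phi(\partial).
\end{equation}

We use the inverse Cartier transform of \cite{OV} and \cite{Sc} in the form given in
\cite{LSZ1} and \cite[Appendix]{LSYZ}. Cover $X$ by affine open subsets $U_\alpha$ with
liftings $\Phi_\alpha$ of $F$, and set $\zeta_\alpha=\zeta_{\Phi_\alpha}$ and
$h_{\alpha\beta}=[\Phi_\beta-\Phi_\alpha]$. Let $(E,\theta)$ be a logarithmic Higgs bundle of
level $\le p-1$. Write $\Theta(u)$ for the action of a section $u$ of $F^*\cT$ on $F^*E$.
These operators commute and any product of $p$ of them is zero, so
$\exp\Theta(u)=\sum_{i<p}\Theta(u)^i/i!$ obeys the usual rules. The bundle with connection
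$(V,\nabla)=C^{-1}(E,\theta)$ is given over $U_\alpha$ by
$$V_\alpha=F^*E|_{U_\alpha},\qquad \nabla_v=\nabla^{\can}_v+\Theta(\zeta_\alpha(v)),$$
with gluing maps $\exp\Theta(h_{\alpha\beta}):V_\beta\to V_\alpha$. They are unipotent, so
$\det V\simeq F^*\det E$.

\subsection{Higgs--de Rham sequences}

The following notion goes back to \cite{LSZ2}.

\begin{Definition}\label{flow}
Let $w\le p-1$. A \emph{Higgs--de Rham sequence of level $\le w$} is a sequence
$(E_m,\theta_m)_{m\ge0}$ of logarithmic Higgs bundles of level $\le w$ in which
$(E_{m+1},\theta_{m+1})$ is the graded object of $C^{-1}(E_m,\theta_m)$ for a finite Griffiths
transverse filtration by subbundles. It is \emph{bounded along} $\nu:C\to X$ if for the
underlying vector bundles
$$\sup_m\big(\mu_{\max}(\nu^*E_m)-\mu(\nu^*E_m)\big)<\infty.$$
\end{Definition}

A periodic sequence is bounded along every curve. More examples come from the
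categories $\HIG{\mu}(X,D)$ of \cite[Section 3.5]{La3}. Their objects are the slope
$H$-semistable logarithmic Higgs bundles of rank $r\le p$ with $c_1=r\mu$ and
$(2rc_2-(r-1)c_1^2)H^{\dim X-2}=0$, where $H$ is ample on $X$. The next theorem combines
Theorems 1.2, 1.3, 1.5 and 2.2 of \cite{La3}, as in the proof of
\cite[Theorem 3.9]{La3}.

\begin{Theorem}[Langer]\label{langer}
Every object $(E,\theta)$ of $\HIG{\mu}(X,D)$ has a finite Griffiths transverse
filtration by subbundles whose graded object starts a Higgs--de Rham sequence
$(E_m,\theta_m)$ with the following property. For suitable line bundles $L_m$ the family
$\{E_m\otimes L_m\}$ is bounded. In particular, the sequence is bounded along every curve.
\end{Theorem}

\subsection{Modules on curves}

Let $\cA$ be a vector bundle on a curve $C$. A locally free $\cA$-module $G$ has a
Harder--Narasimhan filtration by submodules. We denote its extreme slopes by
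$\mu^{\cA}_{\max}(G)$ and $\mu^{\cA}_{\min}(G)$. By uniqueness and Galois descent, this
filtration is compatible with pull back by finite separable maps. The following
estimate is proved in the appendix.

\begin{Proposition}\label{tensor}
Let $N\ne0$ be a vector bundle on $C$ and let $\cA$ act on $G\otimes N$ through the first
factor. Then
$$\mu^{\cA}_{\min}(G\otimes N)\ge\mu^{\cA}_{\min}(G)+L_{\min}(N).$$
\end{Proposition}

We also need an elementary inequality for Hilbert functions.

\begin{Lemma}\label{hilbert}
Let $K$ be a field and let $M=M_0\oplus\dots\oplus M_w$ be a finite dimensional graded
$K[x_1,\dots,x_c]$-module generated by $M_0$. Then
$\sum_i i\dim M_i\le\frac{cw}{c+1}\dim M$.
\end{Lemma}

\begin{proof}
Write $M$ as a quotient of a free module with basis in degree $0$ and replace the
relations by their initial submodule. This keeps the Hilbert function and turns $M$
into a direct sum of quotients by monomial ideals. So we can assume that $M$ has a
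basis $\{x^a\}_{a\in\Sigma}$ closed under taking divisors, with $|a|\le w$ on $\Sigma$.

Fix $j$ and split this basis into strings $x^b,x^bx_j,\dots,x^bx_j^t$ with $b_j=0$. On
such a string $a_j$ takes the values $0,\dots,t$, whereas $w-|a|$ is at least
$t,\dots,0$, respectively. Hence $\sum_\Sigma a_j\le\sum_\Sigma(w-|a|)$. Summing over $j$
we get $\sum_\Sigma|a|\le c\sum_\Sigma(w-|a|)$, which is the assertion.
\end{proof}

\section{Non-liftable curves}

In this section $\nu:C\to X$ is an arbitrary morphism from a curve. It can be
inseparable and its image can lie in $D$.

\subsection{The lifting defect}

Let $S$ be the smallest stratum containing $\nu(C)$ and let $B=\nu^{-1}(D^S)_{\rm red}$.
Then $\nu:(C,B)\to(S,D^S)$ is a morphism of smooth log pairs. The image of
$\cT|_S\to T_X|_S$ is $T_S(\log D^S)$, and this sheaf equals $T_S$ outside $D^S$. Therefore
$$N_\nu=\big(\nu^*T_S(\log D^S)\,/\,d\nu(T_C(\log B))\big)/\text{torsion}.$$
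We denote by $\cT_\nu$ the kernel of the surjection $\nu^*\cT\to N_\nu$.

Choose a lifting $(\tilde C,\tilde B)$, an affine covering $\{C_\alpha\}$ of $C$ and
liftings $\nu_\alpha$ of $\nu|_{C_\alpha}$ with values in $(\tilde S,\tilde D^S)$. The cocycle
$c_{\alpha\beta}=[\nu_\beta-\nu_\alpha]$ defines a class
$$\ob(\nu)\in H^1(C,N_\nu).$$
Changing $(\tilde C,\tilde B)$ changes the class of the cocycle by an element coming from
$H^1(C,T_C(\log B))$. So $\ob(\nu)$ does not depend on the choices.

\begin{Definition}\label{defect}
A subbundle $N'\subset N_\nu$ is \emph{admissible} if $\ob(\nu)$ maps to zero in
$H^1(C,N_\nu/N')$. We set $\ell(N')=\max(0,-L_{\min}(N'))$ if $N'\neq0$, and $\ell(0)=0$.
The \emph{lifting defect} of $\nu$ is
$$\delta(\nu)=\inf\{\ell(N'):N'\text{ is admissible}\}.$$
\end{Definition}

The bundle $N_\nu$ is admissible, so
\begin{equation}\label{trivial-bound}
\delta(\nu)\le\ell(N_\nu).
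\end{equation}
If $(C,B)\to(S,D^S)$ has a lifting, then $\ob(\nu)=0$ and $\delta(\nu)=0$. This applies to
the strongly liftable morphisms of \cite[Definition 4.1]{La3}.

\subsection{Submodules and the inverse Cartier transform}

Fix an admissible subbundle $N'$ and let $\cA\subset\nu^*\cT$ be its preimage. Thus
$\cT_\nu\subset\cA$ and $\cA/\cT_\nu=N'$.

By a \emph{tangent pair} $(\partial,v)$ we mean a rational vector field $\partial$ on $C$
and a rational section $v$ of $\nu^*\cT$ that have the same image in $\nu^*T_X$. The
sections $v$ occurring in tangent pairs are exactly the rational sections of $\cT_\nu$.
If $(V,\nabla)$ is a bundle with a logarithmic connection on $(X,D)$, then a tangent
pair acts on rational sections of $\nu^*V$ by
$$\nabla_{(\partial,v)}(a\,\nu^*\sigma)=\partial(a)\,\nu^*\sigma+a\,\langle v,\nu^*(\nabla\sigma)\rangle .$$
This is well defined because $\partial(\nu^*b)=\langle v,\nu^*db\rangle$ for functions $b$ on $X$.

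We keep the notation of Subsection \ref{cartier}. Repeating some of the $U_\alpha$ if
necessary, we can assume that $\nu(C_\alpha)\subset U_\alpha$. The next lemma adapts the
cocycle computation of \cite[Section 3]{Sh} to curves in the boundary and to the
subbundle $\cA$.

\begin{Lemma}\label{cocycle}
The image of $\{\nu^*h_{\alpha\beta}\}$ in $H^1(C,F^*N_\nu)$ is $F^*\ob(\nu)$. Moreover, there
are sections $u_\alpha$ of $F^*\nu^*\cT$ over $C_\alpha$ such that
\begin{enumerate}
\item $\nu^*h_{\alpha\beta}+u_\beta-u_\alpha$ is a section of $F^*\cA$,
\item $\zeta_\alpha(v)+\nabla^{\can}_\partial u_\alpha$ is a rational section of $F^*\cT_\nu$ for
every tangent pair $(\partial,v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The cocycle $c_{\alpha\beta}$ becomes a coboundary in $N_\nu/N'$. Since $C_\alpha$ is affine,
sections of this bundle over $C_\alpha$ lift to $\nu^*T_S(\log D^S)$. So after changing
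the $\nu_\alpha$ we can assume that each $c_{\alpha\beta}$ maps into $N'$.

Each $\Phi_\alpha$ preserves the ideals of the components of $\tilde D$. Hence it
restricts to a Frobenius lifting $\Phi^S_\alpha$ on $(\tilde S,\tilde D^S)$. The defining
formulas show that $h_{\alpha\beta}$ and $\zeta_\alpha$ induce $[\Phi^S_\beta-\Phi^S_\alpha]$ and
$\zeta_{\Phi^S_\alpha}$ under the surjection $\cT|_S\to T_S(\log D^S)$.

Choose Frobenius liftings $\Psi_\alpha$ on $(\tilde C,\tilde B)$ over $C_\alpha$. Both
$\nu_\alpha\Psi_\alpha$ and $\Phi^S_\alpha\nu_\alpha$ lift $\nu F=F\nu$. Let $u_\alpha$ be any section
of $F^*\nu^*\cT$ that maps to
$$[\nu_\alpha\Psi_\alpha-\Phi^S_\alpha\nu_\alpha]\in H^0(C_\alpha,F^*\nu^*T_S(\log D^S)).$$
Since $dF=0$, the rules (\ref{chain}) give
\begin{align*}
[\nu_\beta\Psi_\beta-\nu_\alpha\Psi_\alpha]&=F^*c_{\alpha\beta}+(F^*d\nu)[\Psi_\beta-\Psi_\alpha],\\
[\Phi^S_\beta\nu_\beta-\Phi^S_\alpha\nu_\alpha]&=\nu^*[\Phi^S_\beta-\Phi^S_\alpha].
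\end{align*}
The image of $F^*d\nu$ is zero in $F^*N_\nu$. Subtracting, we obtain
$$\nu^*h_{\alpha\beta}+u_\beta-u_\alpha=F^*c_{\alpha\beta}\quad\text{in }F^*N_\nu .$$
This proves the first assertion and (1). By (\ref{homotopy}) we have
$$\nabla^{\can}_\partial[\nu_\alpha\Psi_\alpha-\Phi^S_\alpha\nu_\alpha]
=(F^*d\nu)(\zeta_{\Psi_\alpha}(\partial))-\zeta_{\Phi^S_\alpha}(d\nu(\partial)).$$
As $d\nu(\partial)$ is the image of $v$, we get
$\nabla^{\can}_\partial u_\alpha=-\zeta_\alpha(v)$ in $F^*N_\nu$. This is (2).
\end{proof}

\begin{Proposition}\label{transport}
Let $(E_m,\theta_m)$ be a Higgs--de Rham sequence. For every $\cA$-submodule
$G\subset\nu^*E_m$ there is a $\cT_\nu$-submodule $G^+\subset\nu^*E_{m+1}$ of the same rank
with $e(G^+)\ge p\,e(G)$.
\end{Proposition}

\begin{proof}
We can assume that $G$ is saturated. Let $(V,\nabla)=C^{-1}(E_m,\theta_m)$ and consider the
subbundles
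$$G'_\alpha=\exp\Theta(u_\alpha)\,(F^*G)\subset F^*\nu^*E_m|_{C_\alpha}=\nu^*V_\alpha|_{C_\alpha}.$$
Sections of $F^*\cA$ preserve $F^*G$. So by Lemma \ref{cocycle} (1)
$$\exp\Theta(\nu^*h_{\alpha\beta})\,G'_\beta
=\exp\Theta(u_\alpha)\exp\Theta(\nu^*h_{\alpha\beta}+u_\beta-u_\alpha)\,(F^*G)=G'_\alpha ,$$
and the $G'_\alpha$ glue to a subbundle $G'\subset\nu^*V$. This bundle is obtained by
regluing $F^*G$ with unipotent maps. Hence $\deg G'=p\deg G$ and $e(G')=p\,e(G)$.

For a tangent pair $(\partial,v)$ we have
$$\exp\Theta(-u_\alpha)\circ\nabla_{(\partial,v)}\circ\exp\Theta(u_\alpha)
=\nabla^{\can}_\partial+\Theta\big(\zeta_\alpha(v)+\nabla^{\can}_\partial u_\alpha\big).$$
By Lemma \ref{cocycle} (2) the right hand side preserves the generic fibre of $F^*G$.
So $\nabla_{(\partial,v)}$ preserves the generic fibre of $G'$.

The filtration of $V$ that defines $E_{m+1}$ pulls back to a filtration of $\nu^*V$ by
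subbundles. It induces a subsheaf $\Gr G'\subset\nu^*E_{m+1}$ with the same rank and
degree as $G'$. By Griffiths transversality $\nabla_{(\partial,v)}$ shifts the filtration by
one step, and the induced graded map is the action of $v$ through $\theta_{m+1}$. So the
generic fibre of $\Gr G'$ is invariant under $\cT_\nu$, and we take for $G^+$ the
saturation of $\Gr G'$.
\end{proof}

\section{Instability and semipositivity}

\subsection{Bounds on curves}

The following theorem has no restriction on the rank. Its proof compares gaps in a
Harder--Narasimhan filtration with the slopes of a bundle of vector fields. For
Frobenius pull backs of semistable bundles this idea appears in \cite{SB} and \cite{JP}.

\begin{Theorem}\label{flow-bound}
Let $(E_m,\theta_m)$ be a Higgs--de Rham sequence of rank $r$ and level $\le w$ that is
bounded along $\nu:C\to X$. Let $c=\rk N_\nu$ and let $G\subset\nu^*E_0$ have rank $s$.
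\begin{enumerate}
\item If $G$ is a $\cT_\nu$-submodule, then $e(G)\le\frac{s(r-s)}{2}\,\delta(\nu)$.
\item If $G$ is a $\nu^*\cT$-submodule, then $e(G)\le\frac{s(r-s)}{2p}\,\delta(\nu)$.
\item If $G$ is a $\nu^*\cT$-submodule, then $e(G)\le\frac{scw}{(c+1)(p-1)}\,\delta(\nu)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix an admissible subbundle $N'$ with preimage $\cA$ and set $\ell=\ell(N')$. It suffices
to prove the inequalities with $\ell$ in place of $\delta(\nu)$. In (2) and (3) we only use
that $G$ is an $\cA$-submodule.

\medskip
\emph{Step 1.} Let $P_m:[0,r]\to{\mathbb R}$ be the polygon with vertices
$(\rk K,e(K))$, where $K$ runs through the Harder--Narasimhan filtration of the
$\cT_\nu$-module $\nu^*E_m$. It is concave, it vanishes at $0$ and $r$, and
$e(K)\le P_m(\rk K)$ for every $\cT_\nu$-submodule $K$. Set
$$\Pi(t)=\frac{t(r-t)}{2}\,\ell,\qquad M_m=\max_{t=0,1,\dots,r}\big(P_m(t)-\Pi(t)\big)\ge0 .$$
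By assumption the numbers $M_m$ are bounded. We claim that they all vanish.

Suppose that $M_m>0$ and let $t$ be the smallest integer at which the maximum is
attained. Then $0<t<r$ and
$$2P_m(t)-P_m(t-1)-P_m(t+1)>2\Pi(t)-\Pi(t-1)-\Pi(t+1)=\ell\ge0 .$$
So $P_m$ has a vertex at $t$, and the corresponding submodule $K$ satisfies
$$\mu^{\cT_\nu}_{\min}(K)-\mu^{\cT_\nu}_{\max}(\nu^*E_m/K)>\ell .$$
The action of $\cA$ induces a map $K\otimes N'\to\nu^*E_m/K$. It is a map of
$\cT_\nu$-modules, because the action is commutative. By Proposition \ref{tensor} and the
last inequality this map is zero. Thus $K$ is an $\cA$-submodule, and Proposition
\ref{transport} gives $P_{m+1}(t)\ge pP_m(t)$. Since $\Pi(t)\ge0$, we get
$$M_{m+1}\ge pP_m(t)-\Pi(t)\ge pM_m .$$
By induction $M_{m+i}\ge p^iM_m$ for all $i$, which contradicts boundedness.

Now $M_0=0$ gives (1). If $G$ is an $\cA$-submodule, then Proposition \ref{transport} and
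$M_1=0$ give $p\,e(G)\le P_1(s)\le\Pi(s)$. This is (2).

\medskip
\emph{Step 2.} Let $a_m$ be the maximum of $\mu(K)-\mu(\nu^*E_m)$ over non-zero
$\cT_\nu$-submodules $K\subset\nu^*E_m$. Let $b_m$ be the same maximum over
$\cA$-submodules. Proposition \ref{transport} gives $a_{m+1}\ge pb_m$. We claim that
\begin{equation}\label{generate}
b_m\ge a_m-\kappa,\qquad\text{where }\kappa=\frac{cw}{c+1}\,\ell .
\end{equation}
Let $K_0$ be the maximal destabilizing $\cT_\nu$-submodule of $\nu^*E_m$. Set $K_{-1}=0$
and $K_i=K_{i-1}+\cA K_{i-1}$ for $i\ge1$. As the level is at most $w$, the sheaf $K_w$ is
an $\cA$-submodule.

All the $K_i$ are $\cT_\nu$-submodules, so $\bigoplus_{i=0}^w K_i/K_{i-1}$ is a graded
$\Sym^{\bullet}N'$-module generated in degree $0$. In particular, the $\cT_\nu$-module
$K_i/K_{i-1}$ is a quotient of $K_0\otimes(N')^{\otimes i}$. If $r_i$ denotes its rank, then
repeated use of Proposition \ref{tensor} gives
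$$\deg(K_i/K_{i-1})\ge r_i\,(\mu(K_0)-i\ell).$$
(Torsion only increases the left hand side.) Since $\rk N'\le c$, Lemma \ref{hilbert}
at the generic point gives $\sum ir_i\le\frac{cw}{c+1}\sum r_i$. Hence
$\mu(K_w)\ge\mu(K_0)-\kappa$, which proves (\ref{generate}).

It follows that $b_{m+1}\ge pb_m-\kappa$, that is,
$$b_{m+1}-\frac{\kappa}{p-1}\ge p\Big(b_m-\frac{\kappa}{p-1}\Big).$$
The $b_m$ are bounded, so $b_0\le\kappa/(p-1)$. This is (3).
\end{proof}

Part (3) is the inequality of Theorem \ref{large-rank} (2).

\begin{Corollary}\label{curves-mu}
Let $(E,\theta)$ be a rank $r$ object of $\HIG{\mu}(X,D)$ and let $\nu:C\to X$ be any
morphism from a curve. Then parts (1) and (2) of Theorem \ref{flow-bound} hold for
submodules of $\nu^*E$.
\end{Corollary}

\begin{proof}
Take the filtration and the sequence from Theorem \ref{langer}. If $G\subset\nu^*E$ is
invariant under $\cT_\nu$ or under $\nu^*\cT$, then so is $\Gr G\subset\nu^*E_0$. Both sheaves
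have the same rank and degree, so we can apply Theorem \ref{flow-bound} to $\Gr G$.
\end{proof}

For $\mu=0$ this gives Theorem \ref{curves}. Its last assertion holds because $\deg G$ is
an integer and $s(r-s)\le\lfloor r^2/4\rfloor$.

\subsection{Bounds in higher dimensions}

For $f:Z\to X$ let $\cT_f$ be the kernel of $f^*\cT\to N_f$. The next theorem contains the
inequality of Theorem \ref{main}.

\begin{Theorem}\label{main-mu}
Let $(E,\theta)$ be a rank $r$ object of $\HIG{\mu}(X,D)$ and let $f$, $H$ and $A$ be as in
Theorem \ref{main}. Set $\ell=\max(0,AH^{n-1})$ and let $G\subset f^*E$ have rank $s$. If $G$
is invariant under $\cT_f$, then $e(G)\le\frac{s(r-s)}{2}\ell$. If $G$ is invariant under
$f^*\cT$, then $e(G)\le\frac{s(r-s)}{2p}\ell$.
\end{Theorem}

\begin{proof}
For $n=1$ this follows from Corollary \ref{curves-mu} and (\ref{trivial-bound}). Assume
that $n\ge2$ and that $G$ is saturated. Let $S$ be the smallest stratum containing $f(Z)$
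and let $B_Z=f^{-1}(D^S)_{\rm red}$. Let $U\subset Z-B_Z$ be a smooth dense open subset on
which $df$ has constant rank.

Take a general complete intersection curve $C$ of divisors in a very ample system
$|aH|$. It meets $U$, and it lies in the open set where $Z$ is smooth and the sheaves
$f^*E/G$ and $N_f$ are locally free. It meets $B_Z$ transversally at smooth points. Let
$\nu=f|_C$.

Both $N_\nu$ and $N_f|_C$ are locally free quotients of $\nu^*\cT$. At the generic point of
$C$ they equal $\nu^*T_S/d\nu(T_C)$ and $\nu^*T_S/df(T_Z|_C)$, respectively. So there is an
exact sequence
$$0\to K\to N_\nu\to N_f|_C\to0,$$
and $\cT_\nu\subset\cT_f|_C$. The logarithmic differential of $f$ induces a generically
surjective map
$$\cO_C(aH)^{\oplus(n-1)}\simeq T_Z(\log B_Z)|_C\,/\,T_C(\log B_Z|_C)\longrightarrow K .$$
Hence $K$ is nef. Since $N_f\langle A\rangle$ is nef, (\ref{trivial-bound}) gives
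$\delta(\nu)\le\max(0,A\cdot C)=a^{n-1}\ell$. As $e(G|_C)=a^{n-1}e(G)$, both assertions follow
from Corollary \ref{curves-mu} applied to $G|_C$.
\end{proof}

\begin{Remark}
Let $f:(Z,B)\to(X,D)$ be a morphism of smooth log pairs. A saturated subsheaf of $f^*E$
is invariant under $\cT_f$ if and only if it is a Higgs subsheaf of the logarithmic Higgs
bundle $f^*(E,\theta)$ on $(Z,B)$. So if $\ell=0$, then this Higgs bundle is itself
semistable. Neither $f$ nor $Z$ has to lift.
\end{Remark}

\subsection{Semipositivity and geometric applications}

\begin{Corollary}\label{nef-general}
Let $A$ be a nef $\QQ$-divisor on $X$ such that $\cT\langle A\rangle$ is nef. Let $E'$ be a
subbundle of a rank $r$ logarithmic Higgs bundle $(E,\theta)$ with $\theta(E')=0$. Then
$(E')^*\langle tA\rangle$ is nef in each of the following cases:
\begin{enumerate}
\item $(E,\theta)$ lies in $\HIG{0}(X,D)$ and $t=\frac{r-1}{2p}$,
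\item $(E,\theta)$ starts a periodic Higgs--de Rham sequence of level $\le w$ and
$t=\frac{nw}{(n+1)(p-1)}$, where $n=\dim X$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\nu:C\to X$ be a map from a curve. In both cases $\deg\nu^*E=0$. In the second
one this follows from periodicity, as $\deg\nu^*E_m=p^m\deg\nu^*E$. Since $N_\nu$ is a
quotient of $\nu^*\cT$, we have $\rk N_\nu\le \dim X$ and $\delta(\nu)\le\deg\nu^*A$. If $L$ is
a quotient line bundle of $\nu^*(E')^*$, then $L^{-1}$ is a $\nu^*\cT$-submodule of $\nu^*E$.
So $-\deg L\le t\deg\nu^*A$ by Theorem \ref{curves} or by Theorem \ref{flow-bound} (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{hodge}]
We take $D=0$ and
$$E=\bigoplus_{a+b=d-j}R^bh_*\Omega^a_{Y/X}$$
with the Kodaira--Spencer field $\theta$, which has level $\le d-j$. Since $d<p$,
\cite[Theorem 4.17]{OV} says that the sheaves $R^bh_*\Omega^a_{Y/X}$ are locally free, that
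$(E,\theta)$ is the Hodge graded object of the Gauss--Manin system in degree $d-j$, and
that this system is isomorphic to $C^{-1}(E,\theta)$ (see also
\cite[proof of Corollary 4.7]{La3}). So $(E,\theta)$ starts a constant Higgs--de Rham
sequence. The summand $R^{d-j}h_*\cO_Y$ is killed by $\theta$, and its dual is
$R^jh_*\omega_{Y/X}$ by relative duality. Now we apply Corollary \ref{nef-general} (2).
\end{proof}

\section{Optimality}

In this section $p$ is any prime. We prove the remaining assertions from the
introduction.

\subsection{Hilbert modular surfaces}\label{hms}

That these surfaces give unstable restrictions is known (see \cite{SXZ} and, for their
compact analogues, \cite[Section 2.4]{La3}). We check that they attain our bounds.

Choose a real quadratic field in which $p$ is inert, and a sufficiently large level prime
to $p$. Let $(X,D)$ be a smooth projective toroidal compactification, with simple normal
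crossing boundary, of a component of the Hilbert modular surface over $k$ that contains
a superspecial point. We use the following standard facts (see \cite{Ra}, \cite{BG},
\cite{GO} and \cite{Go}).
\begin{enumerate}
\item[(a)] The pair $(X,D)$ and its Hodge bundle $\cO(L_1)\oplus\cO(L_2)$ lift to $W(k)$, and
$\Omega_X(\log D)\simeq\cO(2L_1)\oplus\cO(2L_2)$. The divisor $L_1+L_2$ has positive degree on
complete curves in $X-D$.
\item[(b)] The partial Hasse invariants vanish along non-empty smooth divisors
$Z_1\sim pL_1-L_2$ and $Z_2\sim pL_2-L_1$ that do not meet $D$.
\item[(c)] The divisor $pL_1+L_2$ is numerically trivial on $Z_1$, and $L_1+pL_2$ is
numerically trivial on $Z_2$. (On $Z_1$ the Verschiebung kills the Hodge line $\cO(L_2)$
in its rank $2$ summand of de Rham cohomology, and it maps the quotient $\cO(-L_2)$
isomorphically to $\cO(pL_1)$.)
\end{enumerate}
By (b) and (c) we have $p^2L_1^2=L_2^2$ and $p^2L_2^2=L_1^2$, so $L_1^2=L_2^2=0$. We also have
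$(p^2-1)L_1\sim pZ_1+Z_2$ and $(p^2-1)L_2\sim Z_1+pZ_2$. Hence $L_iH>0$ for every ample $H$.

Let $Y$ be a component of $Z_1$. By (a) and (c) we have $L_1Y=-a$ and $L_2Y=pa$ for some
$a>0$. Then $Y^2=Z_1Y=-2pa$ and $2g(Y)-2=(K_X+Y)Y=-2a$. So $a=1$ and
$$Y\simeq\PP^1,\qquad L_1Y=-1,\qquad L_2Y=p,\qquad Y^2=-2p .$$
In particular, $L_1L_2=-L_1Z_1>0$.

Our Higgs bundles are \emph{chains}. A chain is a direct sum of line bundles $M_j$ with
the Higgs field given by non-zero maps $M_j\to M_{j+1}\otimes\cO(2L_i)$ and a fixed
non-zero map from $\cO(2L_i)$ to the sheaf of logarithmic $1$-forms. It is a system of
Hodge sheaves, so its semistability can be tested on graded subsheaves (see
\cite[Corollary 3.5]{La2}). The saturated graded Higgs subsheaves are the sums of the
last few summands.

\begin{Proposition}\label{sharp}
Let $0<s<r\le p$ and let $\nu:Y\to X$ be the embedding. Then $\delta(\nu)=2p$, and each of
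the two inequalities of Corollary \ref{curves-mu} is an equality for some rank $r$
object of $\HIG{0}(X,D)$ and some rank $s$ submodule. The bounds in Theorem \ref{main}
and Corollary \ref{nef} are also attained.
\end{Proposition}

\begin{proof}
For $i=1,2$ let $E^{(i)}$ be the chain with $M_j=\cO((r+1-2j)L_i)$, $j=1,\dots,r$. Its
Chern classes vanish because $L_i^2=0$. The sum of its last $s$ summands has first Chern
class $-s(r-s)L_i$. So $E^{(i)}$ lies in $\HIG{0}(X,D)$.

By (\ref{trivial-bound}) we have $\delta(\nu)\le2p$. The last $s$ summands of $\nu^*E^{(1)}$
form a $\nu^*\cT$-submodule of degree $s(r-s)$. By Theorem \ref{curves} this forces
$\delta(\nu)=2p$ and equality. It also gives equality in Theorem \ref{main} with
$A=-Y|_Y$.

The map $\cO_Y(2L_2)\to\Omega_Y$ vanishes for degree reasons, so $\cT_\nu=T_Y$ acts on
$\nu^*E^{(2)}$ by zero. The first $s$ summands therefore form a $\cT_\nu$-submodule. Its
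degree is $ps(r-s)=\frac{s(r-s)}{2}\delta(\nu)$.

Finally, $pL_1+L_2$ and $L_1+pL_2$ are positive combinations of $Z_1$ and $Z_2$ with
non-negative degree on all components of $Z_1+Z_2$. Hence they are nef. So for
$A=\frac{2p}{p-1}(L_1+L_2)$ the divisors $A$, $A-2L_1$ and $A-2L_2$ are nef, and
$\cT\langle A\rangle$ is nef. If $E'$ is the last summand of $E^{(1)}$, then
$(E')^*\langle tA\rangle$ has degree $2pt-(r-1)$ on $Y$. This is negative for
$t<\frac{r-1}{2p}$.
\end{proof}

\subsection{Rank larger than $p$}

\begin{proof}[Proof of Theorem \ref{large-rank} (1)]
We start with the pair $(X,D)$ from Subsection \ref{hms}, and we denote divisors and
their pull backs by the same letters.

First we make $L_1+L_2$ divisible by $p+1$. Let $H_0$ be ample and take $b$ so large that
$M=\cO(L_1+L_2+p(p+1)bH_0)$ is very ample with $H^1(X,M)=0$. Since $p$-th powers of line
bundles lift to $\tilde X$, the bundle $M$ lifts, and so do its sections. By Bertini's
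theorem the divisors of three general sections form, together with $D$, a simple normal
crossing divisor. Liftings of these sections define a finite map
$\tilde X\to\PP^2_{W_2(k)}$. We take its base change by the map that raises the
coordinates to the power $p+1$, and we choose a connected component.

Locally this extracts roots of order prime to $p$ of units, or of coordinates
transversal to $\tilde D$. So we get a finite separable map $X_1\to X$ such that $X_1$ and
the preimage $D_1$ of $D$ form a liftable smooth log pair. On $X_1$ we have
$L_1+L_2\sim(p+1)Q_1$ for some divisor $Q_1$. It has positive degree for every
polarization, and $Q_1^2>0$.

Let $X_2\to X_1$ be the blow up of $Q_1^2$ distinct points outside $D_1$, with exceptional
divisor $R$. The pair $(X_2,D_1+R)$ lifts because the points lift. The divisor $Q=Q_1-R$
satisfies $Q^2=0$. Set
$$M_0=\cO(pQ),\qquad M_j=\cO((p+1-2j)L_1-Q)\quad\text{for }j=1,\dots,p .$$
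We have $M_j\simeq M_{j+1}(2L_1)$ for $1\le j<p$, and
$$M_0^{-1}\otimes M_1(2L_1)\simeq\cO((p+1)(L_1-Q))\simeq\cO(Z_1+(p+1)R)$$
has a non-zero section. Pulling back forms by the separable map $X_2\to X$ gives a
non-zero map $\cO(2L_1)\to\Omega_{X_2}(\log(D_1+R))$. So $E=M_0\oplus\dots\oplus M_p$ is a
chain of rank $p+1$.

Since $\sum_{j=1}^p(p+1-2j)=0$ and $L_1^2=Q^2=0$, we have $\sum c_1(M_j)=0$ and
$\sum c_1(M_j)^2=0$. Thus the Chern classes of $E$ vanish. Let $H_1$ be ample on $X_1$. For
large $a$ the divisor $H=aH_1-R$ is ample, $L_1H>0$ and $QH>0$. For $1\le s\le p$ the sum of
the last $s$ summands has first Chern class $-s(p-s)L_1-sQ$, which has negative
degree. So $E$ is $H$-semistable.

In coordinates $x=u$, $y=uv$ on the blow up we have $dx=u\,d\log u$ and
$dy=u(v\,d\log u+dv)$. Hence the logarithmic Higgs field of $E$ vanishes along $R$. So the
restriction of $E$ to a component of $R$ is $\cO(p)\oplus\cO(-1)^{\oplus p}$ with the zero
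action, and it is not semistable. For $r>p+1$ we add a trivial Higgs bundle.
\end{proof}

\subsection{The bound in terms of the level}

\begin{Proposition}
Let $c\ge1$, $1\le w\le p-1$ and $d\ge1$. There are $X$, $\nu$, $(E,\theta)$ and $G$ as in
Theorem \ref{large-rank} (2), with $D=0$, $\rk N_\nu=c$ and $\deg\nu^*E=0$, such that
$\mu(G)>0$ and
$$\mu(G)\ge(1-p^{-d})\,\frac{c}{c+1}\cdot\frac{w}{p-1}\,\delta(\nu).$$
\end{Proposition}

\begin{proof}
Let $C=\PP^1$, $L=\cO(c)$, $K=\cO(-1)^{\oplus c}$ and $q=p^d$. Let $\xi$ be the class of the
evaluation sequence $0\to K\to\cO^{\oplus(c+1)}\to L\to0$. Let $\pi:X\to C$ be the bundle
of lines in $W=F^{d*}(L\oplus K)$ and let $\nu$ be the section given by $F^{d*}L$. Then
$$N_\nu=\cHom(F^{d*}L,F^{d*}K)\simeq\cO(-(c+1)q)^{\oplus c},$$
so $\delta(\nu)\le(c+1)q$. We lift $W$ to $\PP^1_{W_2(k)}$ as the extension of $\cO(cq)$ by
$\cO(-q)^{\oplus c}$ defined by $p$ times a cocycle for $F^{d*}\xi$. This gives a lifting
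$\tilde X$. Local splittings of the extension give local liftings of $\nu$, so
$\ob(\nu)=\pm F^{d*}\xi$.

We first construct a Higgs--de Rham sequence $(J_m)$ of level $\le1$. For $m<d$ let
$J_m=\pi^*F^{m*}(L\oplus K)$ with the zero Higgs field. Then
$C^{-1}J_{d-1}=\pi^*(W,\nabla^{\can})$. Let $J_d$ be its graded object for the filtration by
the tautological line subbundle. For $m>d$ let $J_m$ be the graded object of
$C^{-1}J_{m-1}$ for the trivial filtration. Only $J_d$ has a non-zero Higgs field.

This field is the second fundamental form $T_X\to T_{X/C}$ of the tautological
subbundle. It is the identity on vertical vectors. It kills $d\nu(T_C)$, because
$F^{d*}L\subset W$ is horizontal. So $\nu^*T_X$ acts on $\nu^*J_d=W$ through the projection
to $N_\nu$. By Lemma \ref{cocycle}, $\nu^*C^{-1}J_d$ is the extension of $F^{(d+1)*}L$ by
$F^{(d+1)*}K$ with class $\pm F^{(d+1)*}\xi$. This is a trivial bundle. Hence $\nu^*J_m$ is
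trivial for all $m>d$.

Now set
$$E_m=\bigotimes_{i=0}^{d-1}\Sym^wJ_{m+i}.$$
At most one factor has a non-zero Higgs field, so $E_m$ has level $\le w$. If $\tau$ is an
endomorphism with $\tau^2=0$ and $w<p$, then $\Sym^w(1+\tau)$ is the exponential of the
derivation induced by $\tau$. So the formulas of Subsection \ref{cartier} give
$C^{-1}E_m=\bigotimes_i\Sym^wC^{-1}J_{m+i}$, and the graded object for the induced
filtration is $E_{m+1}$.

Thus $(E_m)$ is a Higgs--de Rham sequence. It is bounded along $\nu$, as $\nu^*E_m$ is
trivial for $m>d$. The bundle $E=E_0$ has zero Higgs field and $\deg\nu^*E=0$. The line
subbundle $G=\bigotimes_{i<d}F^{i*}L^{w}$ of $\nu^*E$ has degree
$$cw\,\frac{q-1}{p-1}=\Big(1-\frac1q\Big)\frac{c}{c+1}\cdot\frac{w}{p-1}\cdot(c+1)q ,$$
which gives the assertion.
\end{proof}

Letting $d\to\infty$ finishes the proof of Theorem \ref{large-rank}.

\section{Appendix: slopes of tensor products}

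Here we prove Proposition \ref{tensor}. Inseparable coverings can destroy
semistability of $G$, so we have to simplify $N$ using only separable ones. For tensor
products of semistable and strongly semistable vector bundles, compare
\cite[Section 7]{Mo}.

\begin{Lemma}\label{lines}
Let $N$ be a vector bundle on a curve $C$, let $K\subsetneq N$ be a subbundle and let
$\varepsilon>0$. There are a finite separable map of curves $\pi:C'\to C$ and an
invertible subsheaf $L\subset\pi^*N$, not contained in $\pi^*K$, such that
$$\deg L\ge(L_{\min}(N)-\varepsilon)\deg\pi .$$
\end{Lemma}

\begin{proof}
\emph{Step 1.} We reduce to the case of a strongly semistable bundle of integral
slope. By \cite[Theorem 2.7]{La1} there is $q=p^m$ such that the Harder--Narasimhan
filtration $0=N_0\subset\dots\subset N_t=F^{m*}N$ has strongly semistable quotients. Write
their slopes as $q\lambda_1>\dots>q\lambda_t$, so that $\lambda_t=L_{\min}(N)$. A finite
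covering multiplies all the $\lambda_i$ by its degree. So after a separable covering we
can assume that they are integers.

Fix $j<t$ and a point $x\in C$. Since $k$ is perfect, the fibre $N(x)$ has a quotient
$W$ whose Frobenius twist receives $N_j(x)$ isomorphically. View $W$ as a skyscraper
sheaf and let $\hat N=\ker(N\to W)$. By flatness of $F$, the sheaf $F^{m*}\hat N$ is the
kernel of $F^{m*}N\to F^{m*}W$, and $F^{m*}W$ is a free $\cO_{qx}$-module of rank
$\rk N_j$. By Nakayama's lemma $N_j\to F^{m*}W$ is surjective, with kernel $N_j(-qx)$.

So $F^{m*}\hat N$ has a filtration with quotients $(N_i/N_{i-1})(-qx)$ for $i\le j$ and
$N_i/N_{i-1}$ for $i>j$. This lowers $\lambda_1,\dots,\lambda_j$ by one and keeps the other
slopes. We do this $\lambda_j-\lambda_{j+1}$ times for each $j$. The result is a strongly
semistable subsheaf of $N$ of full rank and slope $L_{\min}(N)$. We replace $N$ by this
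subsheaf and $K$ by its intersection with it.

\medskip
\emph{Step 2.} Let $N$ be strongly semistable of rank $c$ and slope $\lambda$. If $c=1$ we
take $L=N$. Otherwise let $P\to C$ be the bundle of lines in $N$, let $\varphi$ be the class
of a fibre and set $\xi=c_1(\cO_P(1))+\lambda\varphi$. Then $\xi^c=0$ and $\xi^{c-1}\varphi=1$.
Since $N^*$ is strongly semistable, $\xi$ is nef. So $\xi+\varepsilon'\varphi$ is ample for
every rational $\varepsilon'>0$.

Let $C'$ be a general complete intersection of $c-1$ divisors in a very ample multiple of
this class. By Bertini's theorem $C'$ is smooth and connected, it is not contained in
the locus of lines lying in $K$, and it meets a fixed fibre transversally. So
$\pi:C'\to C$ is separable. For $L=\cO_P(-1)|_{C'}$ we get
$$\frac{\deg L}{\deg\pi}=(\lambda\varphi-\xi)(\xi+\varepsilon'\varphi)^{c-1}
=\lambda-(c-1)\varepsilon' ,$$
and it remains to take $\varepsilon'$ small.
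\end{proof}

\begin{proof}[Proof of Proposition \ref{tensor}]
Let $G\otimes N\to Q$ be the last quotient of the Harder--Narasimhan filtration of the
$\cA$-module $G\otimes N$. Let $K$ be the kernel of the induced map $N\to\cHom(G,Q)$, and
take $\pi$ and $L$ as in Lemma \ref{lines}. Then $\pi^*G\otimes L\to\pi^*Q$ is a non-zero map
of $\pi^*\cA$-modules. Since $\pi$ is separable, it preserves Harder--Narasimhan
filtrations. Therefore
$$\mu(Q)\ge\mu^{\cA}_{\min}(G)+\frac{\deg L}{\deg\pi}
\ge\mu^{\cA}_{\min}(G)+L_{\min}(N)-\varepsilon$$
for every $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{LSYZ}

\bibitem[BG]{BG} E. Bachmat, E. Z. Goren, On the non ordinary locus in
Hilbert--Blumenthal surfaces, \emph{Math. Ann.} {\bf 313} (1999), 475--506.

\bibitem[Go]{Go} E. Z. Goren, Hasse invariants for Hilbert modular varieties,
\emph{Israel J. Math.} {\bf 122} (2001), 157--174.

\bibitem[GO]{GO} E. Z. Goren, F. Oort, Stratifications of Hilbert modular varieties,
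\emph{J. Algebraic Geom.} {\bf 9} (2000), 111--154.

\bibitem[JP]{JP} K. Joshi, C. Pauly, Hitchin--Mochizuki morphism, opers and
Frobenius-destabilized vector bundles over curves, \emph{Adv. Math.} {\bf 274} (2015),
39--75; arXiv:0912.3602.

\bibitem[LSYZ]{LSYZ} G. Lan, M. Sheng, Y. Yang, K. Zuo, Uniformization of $p$-adic curves
via Higgs--de Rham flows, \emph{J. Reine Angew. Math.} {\bf 747} (2019), 63--108.

\bibitem[LSZ1]{LSZ1} G. Lan, M. Sheng, K. Zuo, Nonabelian Hodge theory in positive
characteristic via exponential twisting, \emph{Math. Res. Lett.} {\bf 22} (2015), 859--879.

\bibitem[LSZ2]{LSZ2} G. Lan, M. Sheng, K. Zuo, Semistable Higgs bundles, periodic Higgs
bundles and representations of algebraic fundamental groups, \emph{J. Eur. Math. Soc.}
{\bf 21} (2019), 3053--3112.

\bibitem[La1]{La1} A. Langer, Semistable sheaves in positive characteristic,
\emph{Ann. of Math.} {\bf 159} (2004), 251--276.

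\bibitem[La2]{La2} A. Langer, Semistable modules over Lie algebroids in positive
characteristic, \emph{Doc. Math.} {\bf 19} (2014), 509--540.

\bibitem[La3]{La3} A. Langer, Nearby cycles and semipositivity in positive
characteristic, \emph{J. Eur. Math. Soc.} {\bf 24} (2022), 3829--3872; arXiv:1902.05745.

\bibitem[Mo]{Mo} A. Moriwaki, Relative Bogomolov's inequality and the cone of positive
divisors on the moduli space of stable curves, \emph{J. Amer. Math. Soc.} {\bf 11} (1998),
569--600.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, Nonabelian Hodge theory in characteristic $p$,
\emph{Publ. Math. IH\'ES} {\bf 106} (2007), 1--138.

\bibitem[Ra]{Ra} M. Rapoport, Compactifications de l'espace de modules de
Hilbert--Blumenthal, \emph{Compositio Math.} {\bf 36} (1978), 255--335.

\bibitem[Sc]{Sc} D. Schepler, Logarithmic nonabelian Hodge theory in characteristic $p$,
arXiv:0802.1977.

\bibitem[Sh]{Sh} M. Sheng, Twisted functoriality in nonabelian Hodge theory in positive
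characteristic, arXiv:2105.01385.

\bibitem[SXZ]{SXZ} M. Sheng, H. Xin, K. Zuo, A note on the characteristic $p$ nonabelian
Hodge theory in the geometric case, arXiv:1202.3942.

\bibitem[SB]{SB} N. I. Shepherd-Barron, Semi-stability and reduction mod $p$,
\emph{Topology} {\bf 37} (1998), 659--664.

\bibitem[Su]{Su} H. M. Sun, Frobenius type positivity of Hodge bundles and applications,
arXiv:2606.23203.

\end{thebibliography}

\end{document}
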